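\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HN}{\mathrm{HN}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
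\newtheorem*{remark}{Remark}

\begin{document}

\title[Extensions of vector bundles without diamonds]{Extensions of vector bundles on the Fargues-Fontaine curve without diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Hong and to Chen-Tong, of the extensions of two vector bundles on the Fargues-Fontaine curve. The case of two semistable bundles, which the original proof imports from a dimension count for diamonds, is not assumed and comes out as a special case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Vector bundles on the \emph{Fargues-Fontaine curve} \cite{FF} are the basic objects in the geometric approach to $p$-adic Hodge theory and to the local Langlands correspondence \cite{FS}. Several questions about their moduli, such as the closure relations among Newton strata and the position of these strata relative to the weakly admissible locus, depend on knowing which triples of bundles fit into a short exact sequence \cite{BFH, Vie, CT}.

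These triples were determined by Hong \cite{Hong} and independently by Chen-Tong \cite{CT}. The purpose of this article is to deduce their result directly from the classification of vector bundles on the curve, by elementary homological algebra.

Let $E$ be a nonarchimedean local field, of either characteristic, with residue field $\mathbb{F}_q$. Let $F$ be a complete algebraically closed nonarchimedean field over $\mathbb{F}_q$, and let $X = X_{E,F}$ be the corresponding Fargues-Fontaine curve. A vector bundle $\Vcal$ on $X$ is determined by its Harder-Narasimhan polygon $\HN(\Vcal)$, which we take to be concave and to start at the origin. We write $\mu_i(\Vcal)$ for the slope of this polygon on $[i-1,i]$ and call $\mu_1(\Vcal) \geq \cdots \geq \mu_{\rk(\Vcal)}(\Vcal)$ the \emph{slope sequence} of $\Vcal$.

\begin{defn}\label{permutation}
Let $\Dcal$, $\Ecal$, $\Fcal$ be vector bundles on $X$ and put $n = \rk(\Ecal)$. A \emph{$(\Dcal,\Ecal,\Fcal)$-permutation} is a tuple $(p_1, \dots, p_n)$, together with a partition $\{1, \dots, n\} = S_\Dcal \sqcup S_\Fcal$, such that:
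\begin{enumerate}[label=(\roman*)]
\item\label{rearrange} $(p_i)_{i \in S_\Dcal}$ and $(p_i)_{i \in S_\Fcal}$ are rearrangements of the slope sequences of $\Dcal$ and $\Fcal$;
\item\label{dominate} the polygon with successive slopes $p_1, \dots, p_n$ dominates $\HN(\Ecal)$, that is, we have $\sum_{i \leq k} p_i \geq \sum_{i \leq k} \mu_i(\Ecal)$ for all $k$, with equality for $k = n$;
\item\label{compare} $p_i \leq \mu_i(\Ecal)$ for $i \in S_\Dcal$, and $p_i \geq \mu_i(\Ecal)$ for $i \in S_\Fcal$.
\end{enumerate}
\end{defn}

We say that $\Ecal$ is an \emph{extension of $\Fcal$ by $\Dcal$} if there is an exact sequence $0 \to \Dcal \to \Ecal \to \Fcal \to 0$.

\begin{theorem}[{\cite[Theorems 1.1 and 4.3]{Hong}}]\label{semistable case}
Suppose that one of the vector bundles $\Dcal$ and $\Fcal$ is semistable. Then a vector bundle $\Ecal$ is an extension of $\Fcal$ by $\Dcal$ if and only if a $(\Dcal,\Ecal,\Fcal)$-permutation exists.
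\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 4.4]{Hong}}]\label{general case}
Let $\Dcal$, $\Ecal$, $\Fcal$ be arbitrary vector bundles on $X$, and let $\Fcal_1, \dots, \Fcal_r$ be the Harder-Narasimhan graded pieces of $\Fcal$, in order of decreasing slope. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{is extension} $\Ecal$ is an extension of $\Fcal$ by $\Dcal$.
\item\label{has filtration} There is a filtration $\Dcal \simeq \Ecal_0 \subset \cdots \subset \Ecal_r = \Ecal$ with $\Ecal_i/\Ecal_{i-1} \simeq \Fcal_i$ for all $i$.
\item\label{has permutations} There are vector bundles $\Dcal = \Ecal_0, \Ecal_1, \dots, \Ecal_r = \Ecal$ such that an $(\Ecal_{i-1}, \Ecal_i, \Fcal_i)$-permutation exists for all $i$.
\end{enumerate}
Any filtration as in \ref{has filtration} has $\Ecal/\Ecal_0 \simeq \Fcal$ and induces the Harder-Narasimhan filtration of $\Fcal$.
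\end{theorem}

The difficulty lies in the sufficiency part of Theorem \ref{semistable case}. Hong proves it by an induction in which both the base case and the inductive step invoke the theorem of Birkbeck-Feng-Hansen-Hong-Li-Wang-Ye \cite[Theorem 1.1.2]{BFH} on extensions of two semistable bundles, and Chen-Tong proceed similarly. That theorem is proved by constructing diamonds of bundle maps, computing the dimensions of their strata, and comparing these dimensions through inequalities between areas of polygons. Viehmann \cite{Vie} gave a second proof, valid for $G$-bundles, which uses the $B_{\mathrm{dR}}^+$-Grassmannian and the local charts of Fargues-Scholze. The authors of \cite{BFH} expected diamonds to be essential, and in \cite[\S 1.1]{BFH} they challenged the reader to produce even the single sequence
\begin{equation}\label{challenge}
0 \longrightarrow \Ocal(-1/2)^{\oplus 2} \longrightarrow \Ocal(1/3) \oplus \Ocal(6/5) \longrightarrow \Ocal(9/4) \longrightarrow 0
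\end{equation}
without them.

Our proof needs only the standard facts in Theorem \ref{FF facts} and the fact that $E$ is infinite. It uses no moduli spaces and no semicontinuity theorem. For semistable $\Fcal$, we show that either $\Dcal$ and $\Ecal$ have a common summand, which we cancel, or $\Ecal$ can be degenerated to $\Acal \oplus \Bcal$ along an exact sequence $0 \to \Acal \to \Ecal \to \Bcal \to 0$ without affecting the hypotheses (Lemma \ref{degeneration}). By induction $\Dcal$ embeds in $\Acal \oplus \Bcal$ with cokernel $\Fcal$. A pencil of maps then carries this embedding back to $\Ecal$ (Proposition \ref{lifting}). The theorem of \cite{BFH}, including \eqref{challenge}, is recovered in Example \ref{two semistable}. We also shorten the necessity part: the permutation can be read off from the Harder-Narasimhan filtration of $\Ecal$, with no induction and no change of the field $E$.

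The technique is adapted from the degeneration theory of finite dimensional modules. Proposition \ref{lifting} is an analogue of a result of Bongartz \cite{Bon} on generic quotients, and the matrix in its proof is the device of Riedtmann \cite{Rie}. The sheaf $\Wcal$ in the proof of Lemma \ref{pencil} is an instance of Ringel's ladder construction \cite{Rin}, and the map $s$ in the proof of Lemma \ref{degeneration} is modelled on the left minimal maps of Auslander-Smal\o\ \cite{AS}. The results for modules do not apply directly, since $\Hom$ spaces on $X$ are usually infinite dimensional over $E$. The combinatorial condition itself has a precursor for $\mathbb{P}^1$ in the work of Schlesinger \cite{Sch}.

\section{Coherent sheaves on the Fargues-Fontaine curve}

The curve $X$ is a connected Dedekind scheme over $E$, and its principal divisors have degree zero when every closed point is given degree one \cite[Th\'eor\`eme 6.5.2]{FF}. Thus every coherent sheaf is the direct sum of a vector bundle and a torsion sheaf. Rank and degree are additive in short exact sequences of coherent sheaves, the degree of a torsion sheaf being its length. As on any Dedekind scheme, $\Ext^1(\mathcal{T}, \Vcal) \neq 0$ for a nonzero torsion sheaf $\mathcal{T}$ and a nonzero vector bundle $\Vcal$.

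\begin{theorem}[{\cite[\S 5.6 and \S 8.2]{FF}; see also \cite{HP} for equal characteristic}]\label{FF facts}
For each $\nu \in \Q$ there is a unique stable vector bundle $\Ocal(\nu)$ of slope $\nu$ on $X$, and its dual is $\Ocal(-\nu)$.
\begin{enumerate}[label=(\arabic*)]
\item Every vector bundle on $X$ is a direct sum of stable bundles.
\item $\Hom(\Ocal(\mu), \Ocal(\nu)) \neq 0$ if and only if $\mu \leq \nu$.
\item $\Ext^1(\Ocal(\mu), \Ocal(\nu)) \neq 0$ if and only if $\mu > \nu$.
\end{enumerate}
\end{theorem}

\begin{defn}
The \emph{slopes} of a coherent sheaf are the slopes of its stable summands, together with $+\infty$ if it has nonzero torsion. For a vector bundle $\Vcal$, we write $\Vcal^{\geq \nu}$, $\Vcal^{>\nu}$ and $\Vcal^{<\nu}$ for the sums of the terms with the indicated slopes in a decomposition into stable bundles.
\end{defn}

In particular, a coherent sheaf whose slopes are bounded by a rational number is a vector bundle. We will often use Theorem \ref{FF facts} and the next lemma without comment.

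\begin{lemma}\label{slope facts}
Let $\nu \in \Q$.
\begin{enumerate}[label=(\arabic*)]
\item\label{functorial} A map of vector bundles $\Wcal \to \Vcal$ sends $\Wcal^{\geq \nu}$ into $\Vcal^{\geq \nu}$ and $\Wcal^{>\nu}$ into $\Vcal^{>\nu}$.
\item\label{closure} The class of coherent sheaves with all slopes $\leq \nu$ is closed under subsheaves and extensions. The class with all slopes $\geq \nu$ is closed under quotients and extensions.
\item\label{degree bound} A subsheaf $\Wcal$ of a vector bundle $\Vcal$ has $\deg(\Wcal) \leq \mu_1(\Vcal) + \cdots + \mu_{\rk(\Wcal)}(\Vcal)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{functorial} follows from the vanishing of $\Hom$ in Theorem \ref{FF facts}. The first class in \ref{closure} consists of the torsion free sheaves $\Vcal$ with $\Hom(\Ocal(\nu'), \Vcal) = 0$ for all $\nu' > \nu$, and the second consists of the sheaves $\Vcal$ with $\Hom(\Vcal, \Ocal(\nu')) = 0$ for all $\nu' < \nu$. This proves \ref{closure}. In \ref{degree bound}, part \ref{functorial} gives $\rk(\Wcal^{\geq \nu}) \leq \rk(\Vcal^{\geq \nu})$ for all $\nu$, so that $\mu_i(\Wcal) \leq \mu_i(\Vcal)$ for all $i \leq \rk(\Wcal)$.
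\end{proof}

\begin{defn}\label{defect}
Given $\lambda \in \Q$, the \emph{defect} of a coherent sheaf $\Vcal$ is
\[ \delta(\Vcal) := \lambda \rk(\Vcal) - \deg(\Vcal). \]
\end{defn}

The defect is additive in short exact sequences. It is positive on $\Ocal(\nu)$ for $\nu < \lambda$, zero on $\Ocal(\lambda)$, and negative on $\Ocal(\nu)$ for $\nu > \lambda$ and on nonzero torsion sheaves.

\section{Permutations attached to extensions}

In this section we attach a permutation to every extension, and then extract from a permutation the inequalities needed for the converse. We abbreviate $e_i := \mu_i(\Ecal)$.

\begin{prop}\label{necessity}
Let $\Dcal$, $\Ecal$, $\Fcal$ be arbitrary vector bundles on $X$. If $\Ecal$ is an extension of $\Fcal$ by $\Dcal$, then a $(\Dcal,\Ecal,\Fcal)$-permutation exists.
\end{prop}

\begin{proof}
For each slope $\nu$ of $\Ecal$, let $\Dcal_\nu := \Dcal \cap \Ecal^{\geq \nu}$ and let $\Fcal_\nu$ be the image of $\Ecal^{\geq \nu}$ in $\Fcal$. Their ranks add up to $\rk(\Ecal^{\geq \nu})$, and neither rank drops as $\nu$ decreases. We can therefore split each block $\{i : e_i = \nu\}$ into an initial part, assigned to $S_\Fcal$, and a final part, assigned to $S_\Dcal$, so that for every $\nu$ exactly $\rk(\Dcal_\nu)$ of the indices $i \leq \rk(\Ecal^{\geq \nu})$ lie in $S_\Dcal$. Define $(p_i)$ by writing the slope sequences of $\Dcal$ and $\Fcal$, in order, along $S_\Dcal$ and $S_\Fcal$. Condition \ref{rearrange} of Definition \ref{permutation} holds by construction.

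Let $e_i = \nu$. If $i$ is the $j$-th element of $S_\Fcal$, then $j \leq \rk(\Fcal_\nu) \leq \rk(\Fcal^{\geq \nu})$, so $p_i \geq \nu$. If $i$ is the $j$-th element of $S_\Dcal$, then $j > \rk(\Dcal \cap \Ecal^{>\nu}) \geq \rk(\Dcal^{>\nu})$, so $p_i \leq \nu$. This proves \ref{compare}.

At the end $k = \rk(\Ecal^{\geq \nu})$ of a block, Lemma \ref{slope facts}\ref{degree bound} gives
\[ \sum_{i \leq k} p_i \geq \deg(\Dcal_\nu) + \deg(\Fcal_\nu) = \deg(\Ecal^{\geq \nu}) = \sum_{i \leq k} e_i, \]
with equality for the last block. Within a block the differences $p_i - e_i$ are first nonnegative and then nonpositive, so the minimum of $\sum_{i \leq k}(p_i - e_i)$ is attained at one of its two ends. This proves \ref{dominate}.
\end{proof}

\begin{remark}
Definition \ref{permutation} records which of $\Dcal$ and $\Fcal$ each $p_i$ comes from. This is the form of the condition given in \cite[Lemma 3.6]{Hong} and used in the proofs there. The wording of \cite[Theorem 1.1]{Hong} asks that $p_i$ be a slope of $\Dcal$ if $p_i < e_i$, and a slope of $\Fcal$ if $p_i > e_i$. This is the same condition when $\Dcal$ and $\Fcal$ have no common slope. Otherwise it must be read with multiplicities, as we do: for $\Dcal = \Ocal(1) \oplus \Ocal(-2)$, $\Ecal = \Ocal^{\oplus 3}$ and $\Fcal = \Ocal(1)$, the tuple $(1,1,-2)$ would qualify if multiplicities were ignored, although $\Dcal$ does not embed in $\Ecal$.
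\end{remark}

\begin{lemma}\label{inequalities}
Suppose that $\Fcal$ is a direct sum of copies of $\Ocal(\lambda)$ and that a $(\Dcal,\Ecal,\Fcal)$-permutation exists. Put $\Dcal' := \Dcal^{<\lambda}$. Then $\Ecal \simeq \Dcal^{\geq \lambda} \oplus \Ecal'$, where $\Ecal'$ has slopes $\leq \lambda$ and
\[ \delta\big((\Dcal')^{\geq \mu}\big) \leq \delta\big((\Ecal')^{\geq \mu}\big) \quad\quad \text{for all } \mu < \lambda. \]
\end{lemma}

\begin{proof}
If $e_i > \lambda$, then \ref{compare} gives $i \in S_\Dcal$ and $p_i \leq e_i$. These indices form an initial segment, so \ref{dominate} forces $p_i = e_i$ for all of them. Any other $i \in S_\Dcal$ with $p_i \geq \lambda$ has $p_i = e_i = \lambda$ by \ref{compare}. Hence $\Dcal^{\geq \lambda}$ is isomorphic to a direct summand of $\Ecal$ whose complement $\Ecal'$ has slopes $\leq \lambda$.

Let $\mu < \lambda$ and $k := \rk(\Ecal^{\geq \mu})$. The set $I := \{i \in S_\Dcal : p_i \geq \mu\}$ lies in $\{1, \dots, k\}$ by \ref{compare}, and $p_i \leq \lambda$ for $i \notin I$. Using \ref{dominate}, we get
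\[ \delta(\Dcal^{\geq \mu}) = \sum_{i \in I} (\lambda - p_i) \leq \sum_{i \leq k} (\lambda - p_i) \leq \sum_{i \leq k} (\lambda - e_i) = \delta(\Ecal^{\geq \mu}). \]
It remains to subtract $\delta(\Dcal^{\geq \lambda})$ from both sides.
\end{proof}

\section{Existence theorems for extensions}

In this section we construct extensions and prove the two main theorems. Up to and including Proposition \ref{existence}, we fix $\lambda \in \Q$ and a direct sum $\Fcal$ of copies of $\Ocal(\lambda)$, so that $\delta(\Fcal) = 0$. We first show that a semistable cokernel survives a general perturbation.

\begin{lemma}\label{pencil}
Let $f, g: \Dcal \to \Ecal$ be maps of vector bundles, where $\Ecal$ has slopes $\leq \lambda$. If $f$ is injective with cokernel isomorphic to $\Fcal$, then so is $f + tg$ for all but finitely many $t \in E$.
\end{lemma}

\begin{proof}
At the generic point of $X$, some maximal minor of $f + tg$ is a nonzero polynomial in $t$. Away from its roots, $f + tg$ is injective, and its cokernel $\Ccal_t$ has defect $0$ and the same rank as $\Fcal$. Such a sheaf is isomorphic to $\Fcal$ unless it has a summand of slope $< \lambda$. It thus suffices to bound the number of $t$ for which $\Ccal_t$ has a quotient of positive defect.

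Let $t_0, \dots, t_N$ be distinct such values, with quotients $\Qcal_0, \dots, \Qcal_N$. Take a formal variable $x$, and let $\Wcal$ be the cokernel of
\[ f + xg : \bigoplus_{j=0}^{N-1} \Dcal\, x^j \longrightarrow \bigoplus_{j=0}^{N} \Ecal\, x^j. \]
On the graded pieces of the $x$-adic filtration, this map induces the injections $f$ for $j < N$ and $0 \to \Ecal$ for $j = N$. Hence $\Wcal$ is an iterated extension of $\Ecal$ and $N$ copies of $\Fcal$. In particular, $\Wcal$ has slopes $\leq \lambda$ and $\delta(\Wcal) = \delta(\Ecal)$.

By Lagrange interpolation, evaluation at $x = t_0, \dots, t_N$ is an isomorphism $\bigoplus_j \Ecal\, x^j \simeq \Ecal^{\oplus (N+1)}$. It induces surjections $\Wcal \twoheadrightarrow \bigoplus_i \Ccal_{t_i} \twoheadrightarrow \bigoplus_i \Qcal_i$. The kernel of the composite has slopes $\leq \lambda$, hence nonnegative defect. Writing $h$ for the denominator of $\lambda$, we obtain $(N+1)/h \leq \sum_i \delta(\Qcal_i) \leq \delta(\Ecal)$, which bounds $N$.
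\end{proof}

\begin{prop}\label{lifting}
Let $0 \to \Acal \xrightarrow{\iota} \Ecal \to \Bcal \to 0$ be an exact sequence of vector bundles, where $\Ecal$ has slopes $\leq \lambda$, and let $\Dcal$ be a vector bundle with $\Ext^1(\Dcal, \Acal) = 0$. If $\Acal \oplus \Bcal$ is an extension of $\Fcal$ by $\Dcal$, then so is $\Ecal$.
\end{prop}

\begin{proof}
Let $(u,v): \Dcal \to \Acal \oplus \Bcal$ be injective with cokernel $\Fcal$. Since $\Ext^1(\Dcal, \Acal) = 0$, the map $v$ lifts to $w: \Dcal \to \Ecal$. For $t \in E$ consider
\[ \varphi_t := \begin{pmatrix} t & u \\ \iota & w \end{pmatrix} : \Acal \oplus \Dcal \longrightarrow \Acal \oplus \Ecal. \]
The map $\varphi_0$ sends $\Acal \oplus 0$ isomorphically onto $0 \oplus \iota(\Acal)$ and induces $(u,v)$ on the quotients, so it is injective with cokernel $\Fcal$. As $\Acal \oplus \Ecal$ has slopes $\leq \lambda$ and $E$ is infinite, Lemma \ref{pencil} shows that the same holds for $\varphi_t$ for some $t \neq 0$. Row and column operations turn $\varphi_t$ into $\mathrm{id}_\Acal \oplus (w - t^{-1} \iota u)$. Hence $w - t^{-1} \iota u : \Dcal \to \Ecal$ is injective with cokernel $\Fcal$.
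\end{proof}

The next lemma supplies the sequences to which we will apply Proposition \ref{lifting}. For vector bundles of equal rank, we write $\Vcal' \succ \Vcal$ if the slope sequence of $\Vcal'$ is strictly larger than that of $\Vcal$ in the lexicographic order.

\begin{lemma}\label{degeneration}
Let $\mu < \lambda$ be rational, and let $\Vcal$ be a vector bundle with slopes in $(\mu, \lambda]$ and $\delta(\Vcal) \geq \delta(\Ocal(\mu))$. Then there is an exact sequence $0 \to \Acal \to \Vcal \to \Bcal \to 0$ such that $\Acal \oplus \Bcal$ has slopes in $[\mu, \lambda]$ and $\Acal \oplus \Bcal \succ \Vcal$.
\end{lemma}

\begin{proof}
Put $\Scal := \Ocal(\mu)$ and write $\Vcal = \Vcal_1 \oplus \cdots \oplus \Vcal_m$, where the $\Vcal_i$ are stable of \emph{nondecreasing} slopes. Choose maps $s_i : \Scal \to \Vcal_i$ for $i = 1, \dots, k$, with $0 \leq k \leq m$ as large as possible, such that
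\begin{equation}\label{independence}
\text{no $s_i$ factors through } (s_1, \dots, s_{i-1}) : \Scal \longrightarrow \Vcal_1 \oplus \cdots \oplus \Vcal_{i-1}.
\end{equation}
For $i = 1$ this means $s_1 \neq 0$. Let $\Wcal := \Vcal_1 \oplus \cdots \oplus \Vcal_k$, and let $\Kcal$ and $\Ccal$ be the kernel and cokernel of $s := (s_1, \dots, s_k) : \Scal \to \Wcal$. They are not both zero, since $\mu$ is not a slope of $\Vcal$.

We claim that $\Ccal$ has a slope $\leq \lambda$. Suppose not. Since $\Kcal$ has slopes $\leq \mu < \lambda$, we then have
\[ \delta(\Wcal) = \delta(\Scal) - \delta(\Kcal) + \delta(\Ccal) < \delta(\Scal) \leq \delta(\Vcal), \]
so that $k < m$. By the ordering of the $\Vcal_i$, the functor $\Ext^1(-, \Vcal_{k+1})$ vanishes on $\Wcal$ and on its subsheaf $s(\Scal)$. If $\Kcal \neq 0$, there is a nonzero map $\Kcal \to \Vcal_{k+1}$, and it extends to $\Scal$ by this vanishing. If $\Kcal = 0$, we have an exact sequence
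\[ \Hom(\Wcal, \Vcal_{k+1}) \longrightarrow \Hom(\Scal, \Vcal_{k+1}) \longrightarrow \Ext^1(\Ccal, \Vcal_{k+1}) \longrightarrow 0, \]
whose third term is nonzero because $\Ccal$ is nonzero with slopes $> \lambda$. In both cases some map $\Scal \to \Vcal_{k+1}$ does not factor through $s$. This contradicts the maximality of $k$ and proves the claim.

We may thus write $\Ccal = \Bcal \oplus \Ccal'$ with $\Bcal \simeq \Ocal(\nu)$ and $\nu \leq \lambda$. Let $\Acal$ be the kernel of the composite of the projections
\[ \rho = (\rho_1, \dots, \rho_m) : \Vcal \twoheadrightarrow \Wcal \twoheadrightarrow \Ccal \twoheadrightarrow \Bcal. \]
It is an iterated extension of $s(\Scal)$, $\Ccal'$ and $\Vcal/\Wcal$. These three sheaves and $\Bcal$ are quotients of $\Scal$ or of $\Vcal$, so they have slopes $\geq \mu$. As $\Acal \subset \Vcal$, it follows that $\Acal \oplus \Bcal$ has slopes in $[\mu, \lambda]$.

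Finally, let $i \leq k$ be the largest index with $\rho_i \neq 0$. The slope of $\Vcal_i$ is at most $\nu$. If it were equal to $\nu$, then $\rho_i$ would be an isomorphism by stability, and the relation $\sum_{j \leq i} \rho_j s_j = 0$ would contradict \eqref{independence}. Hence $\Vcal_1, \dots, \Vcal_i$ have slopes $< \nu$. So $\rho$ kills $\Vcal^{\geq \nu}$, which gives $\Acal^{\geq \nu} = \Vcal^{\geq \nu}$. The slope sequences of $\Acal \oplus \Bcal$ and $\Vcal$ therefore agree in the first $\rk(\Vcal^{\geq \nu})$ places. The next term is $\nu$ for $\Acal \oplus \Bcal$ and is less than $\nu$ for $\Vcal$.
\end{proof}

\begin{prop}\label{existence}
Let $\Dcal$ be a vector bundle with slopes $< \lambda$. Let $\Ecal$ be a vector bundle with slopes $\leq \lambda$, of the same rank and degree as $\Dcal \oplus \Fcal$, such that
\begin{equation}\label{defect condition}
\delta(\Dcal^{\geq \nu}) \leq \delta(\Ecal^{\geq \nu}) \quad\quad \text{for every slope $\nu$ of $\Dcal$.}
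\end{equation}
Then $\Ecal$ is an extension of $\Fcal$ by $\Dcal$.
\end{prop}

\begin{proof}
Only finitely many bundles of a given rank and degree have slopes $\leq \lambda$, since their slopes are bounded and have bounded denominators. We may thus argue by induction on $\rk(\Dcal)$ and, for fixed $\Dcal$, by descending induction on $\Ecal$ with respect to $\succ$. If $\Dcal = 0$, then $\delta(\Ecal) = 0$ forces $\Ecal \simeq \Fcal$. Otherwise let $\mu$ be the largest slope of $\Dcal$.

If $\mu$ is a slope of $\Ecal$, remove a summand $\Ocal(\mu)$ from both $\Dcal$ and $\Ecal$. This lowers both sides of \eqref{defect condition} by $\delta(\Ocal(\mu))$. The first induction gives an exact sequence, to which we add the identity map of $\Ocal(\mu)$.

If $\mu$ is not a slope of $\Ecal$, then $\Vcal := \Ecal^{\geq \mu}$ has slopes in $(\mu, \lambda]$, and $\delta(\Vcal) \geq \delta(\Dcal^{\geq \mu}) \geq \delta(\Ocal(\mu))$. Taking $\Acal$ and $\Bcal$ from Lemma \ref{degeneration}, we get an exact sequence
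\[ 0 \longrightarrow \Acal \longrightarrow \Ecal \longrightarrow \Bcal \oplus \Ecal^{<\mu} \longrightarrow 0. \]
The bundle $\Ecal' := \Acal \oplus \Bcal \oplus \Ecal^{<\mu}$ has slopes $\leq \lambda$ and satisfies $\Ecal' \succ \Ecal$. It also satisfies \eqref{defect condition}, because $(\Ecal')^{\geq \nu}$ and $\Ecal^{\geq \nu}$ have the same rank and degree for all $\nu \leq \mu$. By the second induction, $\Ecal'$ is an extension of $\Fcal$ by $\Dcal$. Since $\Dcal$ has slopes $\leq \mu$ and $\Acal$ has slopes $\geq \mu$, we have $\Ext^1(\Dcal, \Acal) = 0$, and Proposition \ref{lifting} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semistable case}]
Necessity is Proposition \ref{necessity}. Conversely, let $(p_1, \dots, p_n)$ be a $(\Dcal,\Ecal,\Fcal)$-permutation. Then $(-p_n, \dots, -p_1)$, with the reflected partition, is an $(\Fcal^\vee, \Ecal^\vee, \Dcal^\vee)$-permutation. Dualizing if necessary, we may therefore assume that $\Fcal$ is semistable, say of slope $\lambda$. The bundles $\Dcal'$ and $\Ecal'$ of Lemma \ref{inequalities} satisfy the hypotheses of Proposition \ref{existence}; the ranks and degrees match by \ref{rearrange} and \ref{dominate}. Hence $\Ecal'$ is an extension of $\Fcal$ by $\Dcal'$. Adding the summand $\Dcal^{\geq \lambda}$ to both $\Dcal'$ and $\Ecal'$ shows that $\Ecal$ is an extension of $\Fcal$ by $\Dcal$.
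\end{proof}

\begin{proof}[Proof of Theorem \ref{general case}]
Given \ref{is extension}, the preimage in $\Ecal$ of the Harder-Narasimhan filtration of $\Fcal$ satisfies \ref{has filtration}. Given \ref{has filtration}, the induced filtration of $\Ecal/\Ecal_0$ has semistable graded pieces of decreasing slopes, so it is the Harder-Narasimhan filtration. It splits because $\Ext^1(\Fcal_j, \Fcal_i) = 0$ for $i < j$. Thus $\Ecal/\Ecal_0 \simeq \Fcal$, and \ref{is extension} holds. The equivalence of \ref{has filtration} and \ref{has permutations} is Theorem \ref{semistable case}, applied to each $\Fcal_i$.
\end{proof}

\begin{example}\label{two semistable}
Let $\Dcal$ and $\Fcal$ be semistable of slopes $\mu < \lambda$, and suppose that $\HN(\Ecal)$ lies on or below $\HN(\Dcal \oplus \Fcal)$ with the same endpoints. Then $\Ecal$ has slopes in $[\mu, \lambda]$, and \eqref{defect condition} reduces to the equality $\delta(\Dcal) = \delta(\Ecal)$. By Proposition \ref{existence}, the bundle $\Ecal$ is an extension of $\Fcal$ by $\Dcal$. This is \cite[Theorem 1.1.2]{BFH}. In particular the sequence \eqref{challenge} exists, since its middle term has rank $4 + 4$, degree $-2 + 9$, and slopes in $[-1/2, 9/4]$.
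\end{example}

\end{document}
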